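\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{The branch lengths of the Kingman coalescent:\\
a short proof of joint asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the total length of the branches that carry exactly $r$ leaves in a
Kingman coalescent tree with $n$ leaves. Dahmer and Kersting proved that, for
fixed $s$, these lengths with $1\le r\le s$ are asymptotically normal and
independent as $n\to\infty$. We give a short elementary proof. The coalescent
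is obtained, by an exact time change, from $n$ cuts on a circle with
independent lifetimes. One estimate for the binomial distribution then replaces
each length by a sum of local functions of these lifetimes, and Lindeberg's
theorem finishes the argument. The case $s=1$, due to Janson and Kersting, is
proved along with the rest.
\end{abstract}

\section{Introduction and main result}

Kingman's $n$-coalescent \cite{Ki} is the standard model for the genealogy of
a sample of $n$ individuals. It has two independent ingredients. The first is
a sequence $\pi_n,\dots,\pi_1$ of partitions of $\{1,\dots,n\}$, where $\pi_n$
consists of the singletons and, given $\pi_n,\dots,\pi_k$, a uniformly chosen
pair among the $k$ blocks of $\pi_k$ is merged to form $\pi_{k-1}$. The second
is a sequence of independent holding times $X_n,\dots,X_2$, where $X_k$ is
exponential with rate $\binom k2$.

In the associated tree, each block $A\ne\{1,\dots,n\}$ that occurs in the
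sequence is a branch. Its \emph{order} is $|A|$, and its length is the sum of
the $X_k$ with $A\in\pi_k$. Branches of order $1$ are called external, and the
others internal. If $W_k(r)$ counts the blocks of size $r$ in $\pi_k$, the
branches of order $r$ have total length
\begin{equation}\label{eq:def}
\LL^{n,r}=\sum_{k=2}^n W_k(r)X_k,\qquad 1\le r<n.
\end{equation}
These lengths govern the site frequency spectrum, since a mutation on a branch
of order $r$ is inherited by exactly $r$ individuals.

The first two moments of $\LL^{n,1}$ were studied by Fu and Li \cite{FL}, and
the expectation of $\LL^{n,r}$ is due to Fu \cite{Fu}. Janson and Kersting
\cite{JK} showed that $\LL^{n,1}$ is asymptotically normal, and Dahmer and
Kersting \cite{DK} extended this to the following result. For related work on
other coalescents, see the survey \cite{KW}.

\begin{theorem}
One has $\mu_r:=\E(\LL^{n,r})=2/r$ whenever $1\le r<n$. For every fixed
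$s\in\mathbb N$,
\[
\sqrt{\frac{n}{4\log n}}\,
\bigl(\LL^{n,1}-\mu_1,\dots,\LL^{n,s}-\mu_s\bigr)
\stackrel{d}{\longrightarrow}N(0,I_s)\qquad(n\to\infty),
\]
with $I_s$ the identity matrix of dimension $s$.
\end{theorem}

The proof in \cite{DK} takes the case $s=1$ from \cite{JK}, where it rests on
the time reversibility of an urn scheme. It then couples the Markov chain
$(W_k(1),\dots,W_k(s))_k$ with $s$ independent copies of $(W_k(1))_k$. The
coupling error is controlled by two recursions, using moments of the $W_k(r)$
up to order four, and three regions of the tree are treated separately.

None of these steps is needed here. We place $n$ cuts on a circle and give them
independent lifetimes. The arcs between the surviving cuts merge like the
blocks of the coalescent, and a time change yields an exact formula for
$\LL^{n,r}$ (Lemma~\ref{lem:time}). The only nonlocal quantity in this formula
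is the number of surviving cuts. Since it is binomial, it can be replaced by a
deterministic value at negligible cost (Lemma~\ref{lem:error}). What remains is
a sum of terms, each depending on at most $s+1$ consecutive lifetimes. The
asymptotic independence also has a direct explanation: one long-lived arc
requires two long-lived cuts, whereas two different long-lived arcs require at
least three.

The work closest to our method is that of Schweinsberg and Shuai \cite{SS}, who
proved an analogue of the theorem for a sample from a critical birth and death
process. Starting from a coalescent point process, they approximate the branch
lengths by truncated sums of local functions of independent variables. Our
Lemma~\ref{lem:mom} and Proposition~\ref{prop:clt} are circular versions of the
moment estimates and the central limit theorem in their Section~4; we prove
both in full. The truncation at about $\sqrt n$ lineages goes back to
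\cite{JK}. It is classical to encode the mergers by removing separating points
in random order; see the Kingman comb in \cite[Section~3.1]{LS} and the
permutations in \cite[Section~2]{DF}. The time change between the rates $k$ and
$\binom k2$ is also known, for example from \cite[Section~2.3]{BRSS}. Our
contribution is to combine these devices in the exact formula of
Lemma~\ref{lem:time}, and to observe that size-biasing then gives the entire
error estimate, as well as the exact mean, in a few lines.

The only limit theorems we quote are the Cram\'er--Wold device
\cite[Theorem~29.4]{Bi} and the following case of Lindeberg's theorem
\cite[Theorem~27.2]{Bi}. Suppose that each row of a triangular array consists
of independent centred variables, that those in row $n$ are bounded in absolute
value by a constant $\varepsilon_n\to0$, and that the variance of the row sum
tends to $1$. Then the row sums converge in distribution to $N(0,1)$.

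\begin{notation}
The integer $s$ is fixed, and constants implied by $O(\cdot)$ depend on $s$
only. We write $\V$ for the variance and $a\wedge b$ for $\min(a,b)$.
\end{notation}

\section{Moment computations}

Mark $n$ points on a circle, call them \emph{cuts}, and number them clockwise
by $1,\dots,n$. Their indices are read modulo $n$. Let $H_1,\dots,H_n$ be
independent with
\[
\Prob(H_i>x)=1/x,\qquad x\ge1,
\]
so that the $\log H_i$ are standard exponential. Cut $i$ is \emph{present} at
$x\ge1$ if $H_i>x$, and the cuts that are present divide the circle into arcs.
For $1\le r<n$, the indicator that one of these arcs runs from cut $i$ to cut
$i+r$ is
\[
I_{i,r}(x):=\one\{H_i>x,\ H_{i+r}>x,\ H_{i+j}\le x\text{ for }0<j<r\},
\]
and
\begin{equation}\label{eq:EI}
\E\bigl(I_{i,r}(x)\bigr)=x^{-2}(1-1/x)^{r-1}\le x^{-2}.
\end{equation}
The truncated lifetime of this arc is
\[
\xi_{i,r}:=\int_1^{\sqrt n}I_{i,r}(x)\,dx .
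\]
It lies in $[0,\sqrt n]$ and is a function of $H_i,\dots,H_{i+r}$.

\begin{lemma}\label{lem:mom}
For $n>2s$, $1\le r,q\le s$ and $1\le i,j\le n$,
\[
\Cov(\xi_{i,r},\xi_{j,q})=\one\{(i,r)=(j,q)\}\,\log n+O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:EI} the expectations lie in $[0,1]$, so it is enough to estimate
$\E(\xi_{i,r}\xi_{j,q})$. For $x<y$, we have $I_{i,r}(x)I_{i,r}(y)=1$ exactly
when the two end cuts are present at $y$ and the $r-1$ inner cuts are absent at
$x$. Hence
\[
\E(\xi_{i,r}^2)
=2\int_1^{\sqrt n}\Bigl(1-\frac1x\Bigr)^{r-1}
  \int_x^{\sqrt n}\frac{dy}{y^2}\,dx
=2\int_1^{\sqrt n}\Bigl(\frac1x-\frac1{\sqrt n}+O(x^{-2})\Bigr)dx
=\log n+O(1).
\]

Now let $(i,r)\ne(j,q)$. Since $r+q<n$, the pairs of cuts $\{i,i+r\}$ and
$\{j,j+q\}$ are different. We use
\[
0\le\xi_{i,r}\,\xi_{j,q}\le(H_i\wedge H_{i+r})(H_j\wedge H_{j+q})
\]
and the identity $\E(h\wedge H_1)=1+\log h$ for $h\ge1$. If the pairs are
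disjoint, the right-hand side has expectation $(\E(1+\log H_1))^2=4$. If they
share one cut, conditioning on its $H$-value gives the expectation
$\E((1+\log H_1)^2)=5$.
\end{proof}

\section{The time change}

Let $N(x):=\#\{i:H_i>x\}$ be the number of cuts present at $x$. Note that
$I_{i,r}(x)=1$ implies $N(x)\ge2$. Any expression with the factor $I_{i,r}(x)$
is understood to be zero when that factor is zero.

\begin{lemma}\label{lem:time}
The $n$-coalescent can be constructed together with $H_1,\dots,H_n$ so that,
almost surely, for all $1\le r<n$,
\begin{equation}\label{eq:rep}
\LL^{n,r}=\sum_{i=1}^n\int_1^\infty
I_{i,r}(x)\,\frac{2}{N(x)-1}\,\frac{dx}{x}.
\end{equation}
\end{lemma}

\begin{proof}
Put the labels $1,\dots,n$ into the $n$ gaps between neighbouring cuts, one in
each gap, uniformly at random and independently of the $H_i$. While exactly
$k\ge1$ cuts are present, the $k$ arcs define a partition $\pi_k$ of the
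labels. On the time scale $\log x$, this stage lasts for
\[
D_k:=\int_1^\infty\one\{N(x)=k\}\,\frac{dx}{x}.
\]
On that scale the cuts have independent standard exponential lifetimes. By lack
of memory, the $D_k$ are independent and exponential with rates $k$, and the
order in which the cuts disappear is uniform and independent of them. Thus the
variables $X_k:=2D_k/(k-1)$, $2\le k\le n$, are independent, exponential with
rates $\binom k2$, and independent of $(\pi_n,\dots,\pi_1)$.

To identify the law of the partitions, we show by downward induction that,
given $\pi_n,\dots,\pi_k$, all $(k-1)!$ cyclic orders of the blocks of $\pi_k$
are equally likely. This holds for $k=n$. Assume it for some $k\ge2$, and
condition on $\pi_n,\dots,\pi_k$. Let $A$ and $A'$ be the blocks just before
and just after the next cut to disappear. Given the labelling and all earlier
removals, this cut is uniform among the $k$ present. So reading the blocks
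clockwise from $A$ gives a list $(A,A',\dots)$ that is uniform among all $k!$
orderings. Therefore the merging pair is uniform. Moreover, given $(A,A')$, the
other $k-2$ blocks follow $A\cup A'$ in uniform order, which is the claim for
$k-1$. This completes the induction and shows that $(\pi_k)$ and $(X_k)$ form
an $n$-coalescent.

Finally, $\sum_iI_{i,r}(x)$ equals $W_k(r)$ when $N(x)=k\ge2$, and it vanishes
when $N(x)\le1$. The right-hand side of \eqref{eq:rep} is therefore
$\sum_{k=2}^nW_k(r)\,2D_k/(k-1)$, which is \eqref{eq:def}.
\end{proof}

We use this construction from now on.

\begin{lemma}\label{lem:error}
Let $1\le r<n$ and
\[
\Delta_r:=\frac{n-r}{2}\,\LL^{n,r}-\sum_{i=1}^n\xi_{i,r}.
\]
Then
\[
\E(\LL^{n,r})=\frac2r\qquad\text{and}\qquad
\E|\Delta_r|\le\frac{2n}{\sqrt{n-r}}+\sqrt n .
\]
\end{lemma}

\begin{proof}
Put $m:=n-r$ and write \eqref{eq:rep} as
\begin{equation}\label{eq:R}
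\frac m2\,\LL^{n,r}=\sum_{i=1}^n\int_1^\infty I_{i,r}(x)R(x)\,dx,
\qquad R(x):=\frac{m/x}{N(x)-1}.
\end{equation}
Fix $x>1$, put $p:=1/x$, and let $B$ be binomial with parameters $m$ and $p$.
The event $I_{i,r}(x)=1$ prescribes the states of $r+1$ cuts, exactly two of
which are present. The other $m-1$ cuts are present independently with
probability $p$. So $N(x)-1$ has conditionally the size-biased law of $B$:
\[
\Prob\bigl(N(x)-1=k\bigm|I_{i,r}(x)=1\bigr)
=\binom{m-1}{k-1}p^{k-1}(1-p)^{m-k}
=\frac{k}{mp}\,\Prob(B=k),\qquad 1\le k\le m.
\]
Since $R(x)=mp/k$ when $N(x)-1=k$, summing over $k$ gives
\begin{align}
\E\bigl(R(x)\bigm|I_{i,r}(x)=1\bigr)
 &=\Prob(B\ge1)=1-(1-1/x)^m,\label{eq:R1}\\
\E\bigl(|R(x)-1|\bigm|I_{i,r}(x)=1\bigr)
 &\le\frac{\E|B-mp|}{mp}\le\frac{\sqrt{\V(B)}}{mp}
 \le\sqrt{\frac xm}.\label{eq:R2}
\end{align}
From \eqref{eq:EI}, \eqref{eq:R} and \eqref{eq:R1}, with the substitution
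$u=1-1/x$,
\[
\frac m2\,\E(\LL^{n,r})=n\int_0^1u^{r-1}(1-u^m)\,du
=n\Bigl(\frac1r-\frac1n\Bigr)=\frac mr ,
\]
which is the first claim. For the second, \eqref{eq:R} gives
\[
\Delta_r=\sum_{i=1}^n\int_1^\infty I_{i,r}(x)\bigl(R(x)-1\bigr)\,dx
+\sum_{i=1}^n\int_{\sqrt n}^\infty I_{i,r}(x)\,dx ,
\]
and hence, by \eqref{eq:EI} and \eqref{eq:R2},
\[
\E|\Delta_r|\le n\int_1^\infty\sqrt{\frac xm}\,\frac{dx}{x^2}
+n\int_{\sqrt n}^\infty\frac{dx}{x^2}
=\frac{2n}{\sqrt m}+\sqrt n .\qedhere
\]
\end{proof}

\section{Proof of the theorem}

Lemma~\ref{lem:error} gives $\mu_r=2/r$. For $1\le r\le s$ and $n>2s$ put
$S_r:=\sum_{i=1}^n(\xi_{i,r}-\E(\xi_{i,r}))$. Subtracting expectations in the
definition of $\Delta_r$, we obtain
\[
\sqrt{\frac{n}{4\log n}}\,\bigl(\LL^{n,r}-\mu_r\bigr)
=\frac{n}{n-r}\cdot\frac{S_r+\Delta_r-\E(\Delta_r)}{\sqrt{n\log n}} .
\]
By the same lemma, $\E|\Delta_r-\E(\Delta_r)|=O(\sqrt n)$, so the contribution
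of $\Delta_r-\E(\Delta_r)$ tends to zero in probability. The theorem therefore
follows from the next statement. We prove it by the usual grouping argument for
finitely dependent sequences; compare \cite{HR}.

\begin{proposition}\label{prop:clt}
As $n\to\infty$,
\[
\frac{(S_1,\dots,S_s)}{\sqrt{n\log n}}\stackrel{d}{\longrightarrow}N(0,I_s).
\]
\end{proposition}

\begin{proof}
Fix real numbers $a_1,\dots,a_s$ with $\sum_ra_r^2=1$, and put
\[
\zeta_i:=\frac1{\sqrt{n\log n}}\sum_{r=1}^s
a_r\bigl(\xi_{i,r}-\E(\xi_{i,r})\bigr).
\]
By the Cram\'er--Wold device, it suffices to show that $\sum_{i=1}^n\zeta_i$
converges in distribution to $N(0,1)$. Each $\zeta_i$ is centred, satisfies
$|\zeta_i|\le s/\sqrt{\log n}$, and is a function of $H_i,\dots,H_{i+s}$. In
particular, it is independent of $\zeta_j$ for all but at most $2s+1$ values of
$j$. Lemma~\ref{lem:mom} therefore gives, uniformly in
$J\subset\{1,\dots,n\}$,
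\begin{equation}\label{eq:var}
\V\Bigl(\sum_{i\in J}\zeta_i\Bigr)
=\frac{|J|}{n}\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
\end{equation}

Let $\ell:=s+\lceil(\log n)^{1/3}\rceil$ and
\[
Y_j:=\sum_{(j-1)\ell<i\le j\ell-s}\zeta_i,
\qquad 1\le j\le\lfloor n/\ell\rfloor .
\]
These sums omit at most $sn/\ell+\ell=o(n)$ of the $\zeta_i$. By
\eqref{eq:var}, the sum of the omitted terms tends to zero in $L^2$, and
$\V(\sum_jY_j)\to1$. The $Y_j$ are independent, because $Y_j$ involves only the
$H_i$ with $(j-1)\ell<i\le j\ell$. They are centred, and
$|Y_j|\le s\ell/\sqrt{\log n}\to0$. By Lindeberg's theorem, $\sum_jY_j$
converges in distribution to $N(0,1)$, and hence so does $\sum_{i=1}^n\zeta_i$.
This proves the proposition and the theorem.
\end{proof}

\end{document}
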